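# Isometric rigidity of Wasserstein spaces in negative curvature: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand and Kloeckner proved that if $X$ is a geodesically complete, negatively curved Hadamard space, then the quadratic Wasserstein space $\mathscr W_2(X)$ has no isometries besides those of $X$. We give a short, self-contained proof. It uses neither the classification of the isometries of $\mathscr W_2(\mathbb R)$, nor any structure or splitting theorem, nor local compactness. Its last step is an explicit formula for the mass of an atom in terms of distances to measures carried by three aligned points.

## 1. Introduction

An isometry $\varphi$ of a Polish metric space $X$ acts on measures by push-forward, and so defines an isometry $\varphi_\#$ of the Wasserstein space $\mathscr W_2(X)$. One says that $\mathscr W_2(X)$ is *isometrically rigid* when it has no other isometries. Kloeckner [K] found that this fails for Euclidean spaces. The purpose of this note is to show that in negative curvature, rigidity follows from elementary properties of one family of convex functions of a real variable.

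### 1.1. Main result

**Theorem 1.1.** *Let $X$ be a Polish $\mathrm{CAT}(0)$ space which is geodesically complete and negatively curved. Then $\mathscr W_2(X)$ is isometrically rigid.*

The hypotheses are recalled in Section 1.2; in particular, "negatively curved" excludes the real line. Bertrand and Kloeckner [BK, Theorem 1.1] proved this for complete, locally compact $X$. Such spaces are proper by the Hopf–Rinow theorem, hence Polish, so the statement above contains theirs.

The proof in [BK] has two substantial inputs. The first is the classification of the isometries of $\mathscr W_2(\mathbb R)$ from [K], whose non-trivial members are then excluded case by case. The second is the structure theory of Lytchak and Nagano [LN], which serves to invert a Radon transform. The second input can now be avoided: Alattar, Che and Lenze [ACL, Proposition 3.1] show, by a general position argument, that a finitely supported measure is determined by its distances to measures with at most two atoms. This substitution leaves the first input in place.

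Theorem 1.1 is also a special case of a much more general result of Lenze [L, Theorem C], which covers all geodesic Polish spaces that do not split off a line. That proof combines metric characterizations of one-point and two-point measures with [ACL, Theorem 1.1], which relies on a de Rham decomposition theorem for metric spaces.

What we contribute is therefore a proof rather than a new statement. It uses none of the results just quoted, and it needs no general position argument.

### 1.2. Preliminaries and notation

Isometries are always surjective, and $t_+=\max(t,0)$. We refer to [V] and [BH] for background.

#### 1.2.1. Wasserstein space

The elements of $\mathscr W_2(X)$ are the Borel probability measures on $X$ with finite second moment. Their distance is given by
$$W^2(\mu,\nu)=\inf_\Pi\int d^2(y,z)\,\Pi(dy\,dz),$$
where $\Pi$ ranges over the *plans* from $\mu$ to $\nu$, that is, the measures on $X\times X$ with these marginals. In particular
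$$W^2(\mu,\delta_z)=\int d^2(y,z)\,\mu(dy),\qquad W(\delta_y,\delta_z)=d(y,z).$$

Finitely supported measures are dense. Indeed, let $(x_i)$ be dense in $X$, and push $\mu$ forward by the map sending each $y$ to the first nearest point among $x_1,\dots,x_n$. The resulting measure is at squared distance at most $\int\min_{i\le n}d^2(y,x_i)\,\mu(dy)$ from $\mu$, and this tends to $0$. Apart from this and the fact that $W$ is a metric, we need nothing from optimal transport.

#### 1.2.2. Negatively curved spaces

A geodesic space $X$ is $\mathrm{CAT}(0)$ if, for every constant speed geodesic $(c_t)_{t\in[0,1]}$ from $x$ to $z$ and every $y\in X$,
$$d^2(y,c_t)\le(1-t)\,d^2(y,x)+t\,d^2(y,z)-t(1-t)\,d^2(x,z).\tag{1}$$
This implies that geodesics between given points are unique.

Three points are *aligned* if one of them lies on the geodesic joining the other two. Following [BK], we call $X$ *negatively curved* if it is not isometric to $\mathbb R$ and if (1) is strict for $0<t<1$ whenever $x,y,z$ are not aligned.

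A *line* is an isometric embedding $\gamma:\mathbb R\to X$, $s\mapsto\gamma_s$; we also write $\gamma$ for its image. The space is *geodesically complete* if every non-trivial geodesic segment is contained in a line. We write $\mathscr W_2(\gamma)$ for the set of measures in $\mathscr W_2(X)$ concentrated on $\gamma$. The parametrization identifies it isometrically with $\mathscr W_2(\mathbb R)$.

From now on $X$ satisfies the hypotheses of Theorem 1.1. We assume that it has more than one point, the other case being trivial. Every point then lies on a line.

### 1.3. Strategy of proof

We keep the plan of [BK]: Dirac masses first, then measures on a line, then all measures. Curvature enters only through the convex functions
$$\phi_y(s)=d^2(y,\gamma_s)-s^2,$$
where $\gamma$ is a line and $y$ is a point.

The first step uses the idea of [K, BK] that geodesics issued from a Dirac mass can be prolonged. We turn it into a single inequality, which avoids measurable selection and displacement interpolation.

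In the second step, integrating $\phi_y(s)$ in $y$ shows that an isometry fixing the Dirac masses preserves $\mathscr W_2(\gamma)$. Integrating in $s$ shows that it is the identity there. The reason is that for $y\notin\gamma$, the graph of $\phi_y$ seen from far away is a corner, and integrals of corners determine a measure on $\mathbb R$.

In the third step, the values $\phi_y(-1),\phi_y(0),\phi_y(1)$ provide a bump function centred at $\gamma_0$, whose integral can be read from distances to $\mathscr W_2(\gamma)$. Here we use an elementary form of Kantorovich duality. Its two-point version is used in [ACL, Lemma 3.2], which extends a computation of Gehér, Titkos and Virosztek [GTV]. The idea of obtaining atoms as limits of combinations of distances also occurs in [GTV], for exponents that are not even integers. To our knowledge, the corner argument and the three-point formula are new.

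## 2. Reduction to an inversion problem

In this section we show that, up to a push-forward, an isometry of $\mathscr W_2(X)$ fixes every measure carried by a line.

### 2.1. Images of Dirac masses

**Proposition 2.1.** *Every isometry $\Phi$ of $\mathscr W_2(X)$ sends Dirac masses to Dirac masses.*

*Proof.* Fix $x\in X$. Given a finitely supported measure $\nu$, move each of its atoms twice as far from $x$, along a line through $x$ and that atom. The new measure $\nu'$ satisfies
$$W(\delta_x,\nu')=2W(\delta_x,\nu),\qquad W(\nu,\nu')\le W(\delta_x,\nu).$$

Let $\mu=\Phi(\delta_x)$, pick $y\in\operatorname{supp}\mu$, and set
$$R=W(\mu,\delta_y),\qquad m=\int d(a,y)\,\mu(da).$$
Choose finitely supported measures $\nu_n\to\Phi^{-1}(\delta_y)$, and put $\rho_n=\Phi(\nu_n')$ and $R_n=W(\delta_y,\rho_n)$. Since $W(\delta_x,\nu_n)\to R$, we have $W(\mu,\rho_n)\to2R$ and $\limsup R_n\le R$. The product plan and the Cauchy–Schwarz inequality give
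$$W^2(\mu,\rho_n)\le\iint\big(d(a,y)+d(y,b)\big)^2\,\mu(da)\,\rho_n(db)\le R^2+2mR_n+R_n^2 .$$
In the limit $4R^2\le2R^2+2mR$, so $R\le m$.

Now $R^2-m^2$ is the variance of $d(\cdot,y)$ under $\mu$. This continuous function is therefore constant on $\operatorname{supp}\mu$. It vanishes at $y$, so $\mu=\delta_y$. ∎

The proposition also applies to $\Phi^{-1}$. Hence $\Phi(\delta_x)=\delta_{\varphi(x)}$ for an isometry $\varphi$ of $X$. Replacing $\Phi$ by $\varphi_\#^{-1}\circ\Phi$, **we assume from now on that $\Phi$ fixes every Dirac mass**. Thus
$$W(\Phi(\mu),\delta_z)=W(\mu,\delta_z)\qquad\text{for all }\mu\in\mathscr W_2(X),\ z\in X,\tag{2}$$
and we must prove that $\Phi$ is the identity.

### 2.2. Measures carried by a line

Fix a line $\gamma$, and recall that $\phi_y(s)=d^2(y,\gamma_s)-s^2$. The next lemma is our only use of curvature.

**Lemma 2.2.** *For every $y\in X$ the function $\phi_y$ is convex. Moreover:*

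*(a) $\phi_y$ is affine if and only if $y\in\gamma$;*

*(b) the quantity $h(y)=\max\big(\phi_y(-1),\phi_y(1)\big)-\phi_y(0)$ is zero for $y=\gamma_0$ and positive for all other $y$.*

*Proof.* Inequality (1), applied to the subsegments of $\gamma$, says exactly that $\phi_y$ is convex. If $y=\gamma_a$, then $\phi_y(s)=a^2-2as$. This gives the "if" part of (a), and $h(\gamma_0)=0$.

Suppose that, for some $r>0$,
$$\phi_y\text{ is affine on }[-r,r]\qquad\text{and}\qquad|d(y,\gamma_r)-d(y,\gamma_{-r})|<2r.\tag{3}$$
The first condition is an equality case of (1), so $\gamma_{-r},y,\gamma_r$ are aligned. The second forces $y$ to be the middle point. Hence (3) implies $y\in\gamma$.

If $\phi_y$ is affine, then (3) holds for any $r>d(y,\gamma_0)$, which proves (a). If $h(y)\le0$, convexity makes $\phi_y$ constant on $[-1,1]$. Then $d(y,\gamma_1)=d(y,\gamma_{-1})$ and (3) holds with $r=1$. So $y$ is the point of $\gamma$ equidistant from $\gamma_1$ and $\gamma_{-1}$, namely $\gamma_0$. This proves (b). ∎

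**Corollary 2.3.** *The map $\Phi$ sends $\mathscr W_2(\gamma)$ into itself.*

*Proof.* Let $\mu\in\mathscr W_2(\gamma)$ and let $r\ge1$ be an integer. The function
$$y\mapsto\phi_y(r)+\phi_y(-r)-2\phi_y(0)$$
is non-negative and vanishes on $\gamma$. By (2), it has the same integral under $\Phi(\mu)$ as under $\mu$, so it vanishes $\Phi(\mu)$-almost everywhere. Thus for $\Phi(\mu)$-almost every $y$, the convex function $\phi_y$ is affine on every $[-r,r]$, and $y\in\gamma$ by Lemma 2.2(a). ∎

### 2.3. The action on a line

**Proposition 2.4.** *The map $\Phi$ fixes every element of $\mathscr W_2(\gamma)$.*

*Proof.* Identify $\gamma$ with $\mathbb R$, and let $D$ be the push-forward by $s\mapsto2s$. Integrating the identity $(2s-t)^2=2(s-t)^2+2s^2-t^2$ against the plans between $\mu,\sigma\in\mathscr W_2(\gamma)$, and taking the infimum, we get
$$W^2(D\mu,\sigma)=2W^2(\mu,\sigma)+2W^2(\mu,\delta_0)-W^2(\sigma,\delta_0).$$
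The right-hand side is unchanged when $\Phi$ is applied to $\mu$ and $\sigma$. So $W(D\Phi(\mu),\Phi(\sigma))=W(D\mu,\sigma)$, and the choice $\sigma=D\mu$ gives
$$D\Phi(\mu)=\Phi(D\mu).\tag{4}$$

Call a continuous function $f:\mathbb R\to\mathbb R$ of at most linear growth *preserved* if $\int f\,d\Phi(\mu)=\int f\,d\mu$ for all $\mu\in\mathscr W_2(\gamma)$. Preserved functions form a vector space containing the constants. By (4), if $f$ is preserved then so is $s\mapsto f(2s)$.

For every $z\in X$ and $\mu\in\mathscr W_2(\gamma)$ we have
$$|\phi_z(s)|\le r(r+2|s|),\qquad\int\phi_z\,d\mu=W^2(\mu,\delta_z)-W^2(\mu,\delta_0),$$
where $r=d(z,\gamma_0)$. The bound follows from $\big|d(z,\gamma_s)-|s|\big|\le r$. By (2), every $\phi_z$ is therefore preserved. Since $\phi_{\gamma_1}(s)=1-2s$, the function $s\mapsto s$ is preserved.

Now take $z\notin\gamma$, which is possible because $X$ is not isometric to $\mathbb R$. The function $\phi_z$ is convex, not affine, and of at most linear growth. Its limiting slopes $\alpha$ at $-\infty$ and $\beta$ at $+\infty$ are thus finite, with $\alpha<\beta$. The preserved functions $2^{-n}\phi_z(2^ns)$ are dominated by $r(r+2|s|)$, and
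$$2^{-n}\phi_z(2^ns)\longrightarrow\alpha s+(\beta-\alpha)s_+ .$$
By dominated convergence the limit is preserved, and hence so is $s\mapsto s_+$.

The same argument applied to the line $s\mapsto\gamma_{s+b}$ shows that $s\mapsto(s-b)_+$ is preserved for every $b\in\mathbb R$. The right derivative of $b\mapsto\int(s-b)_+\,\mu(ds)$ is $-\mu((b,+\infty))$. So $\Phi(\mu)$ and $\mu$ have the same distribution function. ∎

## 3. Recovering the atoms

It remains to recover a finitely supported measure from its distances to the measures carried by lines. In fact a single line through a point is enough to find the mass that any measure gives to that point.

### 3.1. An inversion formula

Fix a line $\gamma$. For $\mu\in\mathscr W_2(X)$, $\varepsilon>0$ and a non-empty set $S\subset\{-1,0,1\}$, define
$$L^\varepsilon_S(\mu)=\inf_\sigma\Big(W^2(\mu,\sigma)-(1+\varepsilon)\,W^2(\sigma,\delta_{\gamma_0})\Big),$$
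where $\sigma$ ranges over the probability measures on $\{\gamma_s:s\in S\}$.

**Proposition 3.1 (Inversion formula).** *For every $\mu\in\mathscr W_2(X)$,*
$$\mu(\{\gamma_0\})=\lim_{\varepsilon\to0^+}\frac{L^\varepsilon_{\{0\}}(\mu)-L^\varepsilon_{\{-1,0\}}(\mu)-L^\varepsilon_{\{0,1\}}(\mu)+L^\varepsilon_{\{-1,0,1\}}(\mu)}{\varepsilon}.$$

*Proof.* Put $f_s(y)=d^2(y,\gamma_s)-(1+\varepsilon)s^2=\phi_y(s)-\varepsilon s^2$. By definition, $L_S^\varepsilon(\mu)$ is the infimum of $\int f_s(y)\,\Pi(dy\,ds)$ over all measures $\Pi$ on $X\times S$ with first marginal $\mu$. The second marginal is unconstrained, so the best choice is to send each $y$ to the first $s\in S$ minimizing $f_s(y)$. Hence
$$L^\varepsilon_S(\mu)=\int\min_{s\in S}f_s\,d\mu .$$

With $h$ as in Lemma 2.2(b), we have the pointwise identity
$$f_0-\min(f_{-1},f_0)-\min(f_0,f_1)+\min(f_{-1},f_0,f_1)=\big(f_0-\max(f_{-1},f_1)\big)_+=(\varepsilon-h)_+ .$$
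Indeed, where $f_{-1}\le f_1$ the second and fourth terms cancel, leaving $(f_0-f_1)_+$; the other case is symmetric.

The quotient in the statement therefore equals $\int(1-h/\varepsilon)_+\,d\mu$. By Lemma 2.2(b), the integrand takes values in $[0,1]$ and converges pointwise to the indicator function of $\{\gamma_0\}$. Dominated convergence concludes. ∎

### 3.2. End of the proof

*Proof of Theorem 1.1.* By Section 2.1 we may assume that $\Phi$ fixes every Dirac mass. Let $\mu\in\mathscr W_2(X)$ and $x\in X$, and choose a line $\gamma$ with $\gamma_0=x$. By Proposition 2.4, every $\sigma\in\mathscr W_2(\gamma)$ satisfies
$$W(\Phi(\mu),\sigma)=W(\Phi(\mu),\Phi(\sigma))=W(\mu,\sigma).$$
So $L^\varepsilon_S(\Phi(\mu))=L^\varepsilon_S(\mu)$ for all $S$ and $\varepsilon$, and Proposition 3.1 gives $\Phi(\mu)(\{x\})=\mu(\{x\})$.

If $\mu$ is finitely supported, its atoms have total mass $1$, and it follows that $\Phi(\mu)=\mu$. Such measures are dense, so $\Phi$ is the identity. ∎
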